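# Decentralized Adaptive Control of Interconnected Systems without Structural Conditions on the Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies whether a tuning parameter shared by the controllers of an interconnected system can be replaced with local copies, each adapted from local signals alone. For minimum-phase plants of relative degree one, the Byrnes–Willems theorem is extended to one adaptive gain per loop. The high-frequency gain matrix only needs its spectrum in the open right half-plane, which removes the H-matrix condition of earlier work. The gain functions that succeed on this whole class are characterized exactly: the logarithm succeeds, while the classical law can escape in finite time. A similar law decentralizes every linear high-gain design that is rational in its gain. For general nonlinear plants in continuous or discrete time, a deterministic switching rule succeeds whenever one member of a countable list of decentralized controllers is input–output stabilizing, with gain in a prescribed countable class. The stations need no communication and no common clock. As an application, fully distributed consensus is obtained for signed graphs, unstable discrete-time agents and unknown agent models.

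## 1 Introduction

Power networks, process plants and vehicle formations are controlled by many stations, each of which measures a small part of the system. The design usually contains a parameter, such as a coupling gain, whose admissible values depend on the whole interconnection. Since no station has this information, it is natural to let each one adapt its own copy of the parameter. The difficulty is that the copies then differ, and unequal values can destabilize a system that equal values would stabilize.

Centralized adaptation is well understood. Byrnes and Willems [1] showed that $u=-ky$, $\dot k=|y|^2$ stabilizes every minimum-phase linear plant of relative degree one whose high-frequency gain has its spectrum in the open right half-plane. The search and switching controllers of [2–4] dispense with the minimum-phase property. All of these use one tuning index computed from all the outputs.

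The decentralized counterparts restrict the couplings. The interconnections are weak in [5] and satisfy structural matching conditions in [6], and the plant in [7] is hierarchical and belongs to a known finite family. Fully distributed consensus protocols are given in [8] for undirected graphs and in [9,10] for directed graphs with nonnegative weights. They rely on the symmetry or the M-matrix structure of the Laplacian, and on all large gains being admissible. The latter fails for discrete-time agents, for which the design in [11] uses the Laplacian eigenvalues.

The closest work is that of Sun, Rantzer, Li and Robertsson [12]. They formulated the problem of extending the Byrnes–Willems theorem to one adaptive gain per loop, and solved it when the input matrix is an H-matrix with positive diagonal. They also showed that the spectral condition of [1] does not ensure stability under arbitrary large diagonal gains. To the best of our knowledge, it has remained open whether a monotone local gain law can succeed under the spectral condition alone. It has also remained open whether a general central tuning scheme can be replaced with local ones.

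This paper answers both questions affirmatively. Its contributions are as follows.

1. We extend the Byrnes–Willems theorem to local gains with no further condition on the couplings, and determine exactly which gain functions achieve this (Theorems 1 and 2). Every rational high-gain design can be decentralized in the same way (Theorem 3).
2. We remove the linearity, minimum-phase and high-gain assumptions altogether by a local switching rule (Theorem 4).
3. We derive fully distributed consensus protocols for settings outside [8–10] (Theorems 5 and 6).

One observation underlies all the proofs. If the parameter varies slowly enough with the local signal energy, then a station either uses nearly the same value as the station with the largest energy, or has so little energy that its disagreement is negligible.

Several ingredients are borrowed. Searching a countable set of controllers by means of growing thresholds comes from [2–4], the leakage term from [13], and the stability notion from [14]. Agents whose gains stay bounded are treated as disturbances in [10], and the dominance of the largest adaptive variable is used for multiple Nussbaum gains in [15].

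Section 2 fixes the notation. High-gain adaptation is treated in Section 3, general plants in Section 4, and consensus in Section 5. Section 6 gives two examples, and Section 7 concludes.

## 2 Notation and Preliminaries

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $\otimes$ for the Kronecker product. The symbol $\delta x$ means $\dot x$ in continuous time and $x(t+1)$ in discrete time. All signals are locally square integrable. Fix a design parameter $\sigma\ge0$ and define

$$\|w\|_T^2=\max_{0\le t\le T}\int_0^t e^{-\sigma(t-\tau)}|w(\tau)|^2\,d\tau,\qquad \|w\|=\sup_T\|w\|_T .$$

In discrete time the integral is a sum over $\tau=0,\dots,t$. For $\sigma=0$ this is the $L^2$ norm. For $\sigma>0$ every bounded signal has finite norm. A station computes $\|w\|_T^2$ as the running maximum of the leaky integrator $\dot s=-\sigma s+|w|^2$, $s(0)=0$.

The following facts are immediate.

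- $\|w\|_T$ is a seminorm, and is nondecreasing in $T$ and in $|w(\cdot)|$. In continuous time it is continuous in $T$.
- If $w=(w_1,\dots,w_N)$, then $\|w_i\|_T\le\|w\|_T\le\sqrt N\max_l\|w_l\|_T$.
- If $w$ is set to zero after time $t_0$, the norm of the result is at most $\|w\|_{t_0}$.

**Lemma 1.** Suppose that the transition matrix of $\delta x=A(t)x+v$ satisfies $|\Phi(t,\tau)|\le Me^{-a(t-\tau)}$ for $t\ge\tau$, with $a>0$. Then

$$\sup_{t\le T}|x(t)|+\|x\|_T\le c_\sigma M(1+1/a)\big(|x(0)|+\|v\|_T\big),$$

where $c_\sigma$ depends only on $\sigma$. If $\sigma=0$ and $\|v\|<\infty$, then $x(t)\to0$.

**Proof.** We have $|x(t)|\le Me^{-at}|x(0)|+M\int_0^te^{-a(t-\tau)}|v(\tau)|\,d\tau$. The integral of $|v|$ over a subinterval of $[0,T]$ of length at most one is at most $e^{\sigma/2}\|v\|_T$. Since $\sum_{l\ge0}e^{-al}\le1+1/a$, the bound on $\sup|x|$ follows.

For $\sigma>0$ this also bounds $\|x\|_T$. For $\sigma=0$, use Young's convolution inequality and the fact that the convolution of two $L^2$ functions vanishes at infinity. In discrete time, replace the integrals with sums. ∎

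## 3 Decentralized High-Gain Adaptive Stabilization

Time is continuous in this section. Station $i\in\{1,\dots,N\}$ measures $y_i$, applies $u_i$, and computes

$$S_i(t)=s_i^0+\|y_i\|_t^2, \tag{1}$$

where $s_i^0\ge0$ is arbitrary. For $\sigma=0$ this is simply $\dot S_i=|y_i|^2$. Put $s^0=\max_is_i^0$. The next lemma compares local tuning with a common constant parameter.

**Lemma 2.** Let $u_i=G_i(S_i)y_i$ with continuous matrix functions $G_i$, and let $G=\mathrm{diag}(G_1,\dots,G_N)$. Suppose that $S_i(T)\le S$ for all $i$, and define

$$\omega(r)=\max_i\max_{r\le s\le S}|G_i(s)-G_i(S)|.$$

Then, for every $R>1$,

$$\|u-G(S)y\|_T\le\sqrt{NS}\,\Big[\frac{\omega(0)}{\sqrt R}+\omega(S/R)\Big]. \tag{2}$$

**Proof.** The $i$-th component of $u-G(S)y$ is $[G_i(S_i(t))-G_i(S)]y_i(t)$. The times at which $S_i(t)<S/R$ form an initial interval, possibly empty. There the bracket has norm at most $\omega(0)$, and the restriction of $y_i$ has norm at most $\sqrt{S/R}$. On the rest of $[0,T]$ the bracket has norm at most $\omega(S/R)$, and $\|y_i\|_T\le\sqrt S$. Adding the two parts and stacking the components gives (2). ∎

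### 3.1 Plants of Relative Degree One

Consider the plant

$$\dot y=f(t,y,z)+\Gamma u,\qquad \dot z=h(t,y,z), \tag{3}$$

where $y=(y_1,\dots,y_N)$, $u=(u_1,\dots,u_N)$ and $\dim u_i=\dim y_i$. The functions $f$ and $h$ are measurable in $t$ and locally Lipschitz in $(y,z)$, with locally integrable bounds. Thus solutions exist and can be continued as long as they remain bounded. The stations do not know $f$, $h$, $\Gamma$, $N$ or $\dim z$.

**Assumption 1.** All eigenvalues of $\Gamma$ have positive real parts.

**Assumption 2.** There are a constant $a_0$ and a signal $d$ with $\|d\|<\infty$ such that $|f(t,y,z)|\le a_0(|y|+|z|)+|d(t)|$, and all solutions satisfy

$$\sup_{t\le T}|z(t)|+\|z\|_T\le a_0\big(|z(0)|+\|y\|_T+\|d\|\big).$$

By Lemma 1, the plants of [1], written in normal form, satisfy these assumptions. We use the local law

$$u_i=-k_iy_i,\qquad k_i=\varphi(S_i), \tag{4}$$

where $\varphi:[0,\infty)\to(0,\infty)$ is nondecreasing and locally Lipschitz. The decisive condition is

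$$\lim_{s\to\infty}\varphi(s)=\infty,\qquad \liminf_{s\to\infty}\frac{\varphi(Rs)}{\varphi(s)}=1\quad\text{for every }R>1. \tag{5}$$

It holds for $\varphi(s)=\ln(3+s)$ and fails for $\varphi(s)=(1+s)^p$ with any $p>0$.

**Theorem 1.** Suppose that Assumptions 1 and 2 and condition (5) hold. Then every solution of (1), (3), (4) exists for all $t\ge0$, the signals $y,z,u$ are bounded, and each gain $k_i$ converges to a finite limit. If $\sigma=0$, then $y,z\in L^2$ and $y(t)\to0$.

**Proof.** We first derive an estimate that holds for every input $u$. Let $P>0$ solve $P\Gamma+\Gamma^TP=2I$, and set $V=y^TPy$. For a constant $k>0$, let $v=u+ky$. Then

$$\dot V=-2k|y|^2+2y^TP(f+\Gamma v)\le-k|y|^2+\frac{c_1}{k}\big(|f|^2+|v|^2\big),$$

where $c_1$ depends only on $\Gamma$. If $k\ge2\sigma|P|$, then $\sigma V\le k|y|^2/2$. Multiplying by $e^{\sigma t}$ and integrating gives

$$\frac k2\|y\|_T^2\le V(0)+\frac{c_1}{k}\big(\|f\|_T^2+\|v\|_T^2\big).$$

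By Assumption 2, $\|f\|_T\le c_2(\|y\|_T+|z(0)|+\|d\|)$ for some constant $c_2$. Let $k_*=\max\{1,\,2\sigma|P|,\,2c_2\sqrt{2c_1}\}$. For $k\ge k_*$ the term containing $\|y\|_T$ can be absorbed into the left side, and we obtain

$$\|y\|_T\le b+\frac ck\,\|u+ky\|_T. \tag{6}$$

Here $c=2\sqrt{2c_1}$ and $b=2\sqrt{2V(0)}+|z(0)|+\|d\|$ are independent of $k$ and $T$.

Next, choose $R>1$ with $c\sqrt{N/R}\le1/4$. By (5), there is a number $S$ such that

$$\varphi(S)\ge k_*,\qquad \sqrt S>2\big(b+\sqrt{s^0}\big),\qquad c\sqrt N\Big[1-\frac{\varphi(S/R)}{\varphi(S)}\Big]\le\frac14 .$$

Suppose that $\max_iS_i$ reaches $S$, and let $T$ be the first such time. Apply (6) with $k=\varphi(S)$, and Lemma 2 with $G_i=-\varphi I$. Since $\omega(0)\le\varphi(S)$ and $\omega(S/R)=\varphi(S)-\varphi(S/R)$, we get

$$\sqrt S\le\sqrt{s^0}+\|y\|_T\le\sqrt{s^0}+b+\tfrac12\sqrt S<\sqrt S .$$

This contradiction shows that $S_i<S$ for all $i$ on the maximal interval of existence.

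Hence the gains are bounded and $y$ has finite norm. By Assumption 2, $z$ is bounded and $z,f$ have finite norm, so $\dot y$ has finite norm too. Applying Lemma 1 to $\dot y=-y+(y+\dot y)$ shows that $y$ is bounded. The solution is therefore global, and the monotone gains converge. For $\sigma=0$, Lemma 1 also gives $y(t)\to0$. ∎

**Remark 1.** An H-matrix with positive diagonal satisfies Assumption 1, but the converse is far from true. Theorem 1 allows zero or negative diagonal entries and unstable principal submatrices. It also allows internal dynamics, nonlinearities and, for $\sigma>0$, persistent disturbances of unknown size. There is no conflict with the counterexample in [12], which concerns prescribed gain ratios. In (4) the ratios are generated by the closed loop.

### 3.2 Necessity of the Growth Condition

Condition (5) cannot be weakened, even for two scalar loops.

**Theorem 2.** Suppose that $\varphi$ violates (5), and let $\sigma,s_1^0,s_2^0\ge0$ be arbitrary. Then there is a linear plant $\dot y=Ay+\Gamma u$ with $y\in\mathbb R^2$, satisfying Assumptions 1 and 2, for which (4) produces an unbounded output from some initial state.

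**Proof.** Consider

$$\dot y=\begin{bmatrix}0&0\\0&a\end{bmatrix}y+\begin{bmatrix}2&\varepsilon\\-3/\varepsilon&-1\end{bmatrix}u, \tag{7}$$

with $a,\varepsilon>0$ to be chosen. The input matrix is diagonally similar to the one in [12, Example 1]. Its trace and determinant both equal $1$, so Assumption 1 holds. With $\eta=-y_1/\varepsilon$, the closed loop is

$$\dot\eta=-2k_1\eta+k_2y_2,\qquad \dot y_2=(a+k_2)y_2-3k_1\eta .$$

Take $\eta(0)=y_2(0)=1$. We choose $a$ and $\varepsilon$ so that

$$a+k_2\ge8k_1+1 \tag{8}$$

for as long as the solution has stayed in the cone $0\le\eta\le2y_2$. There are two cases.

i) *$\varphi$ is bounded.* Take $\varepsilon=1$ and $a=8\sup\varphi+1$.

ii) *$\varphi$ is unbounded.* Then $\liminf_{s\to\infty}\varphi(Rs)/\varphi(s)>1$ for some $R>1$. By iteration, there are $Q$ and $\bar s\ge2s_1^0$ such that $\varphi(Qs)\ge8\varphi(s)$ for all $s\ge\bar s$. Take $\varepsilon=(8Q)^{-1/2}$ and $a=8\varphi(\bar s)+1$. While the solution is in the cone, $|y_1|\le2\varepsilon y_2$, so $S_1\le s_1^0+S_2/(2Q)$. If $S_1\ge\bar s$, it follows that $S_2\ge QS_1$ and $k_2\ge8k_1$. If $S_1<\bar s$, then $a\ge8k_1+1$. Either way (8) holds.

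In the cone, (8) gives $\dot y_2\ge(a+k_2-6k_1)y_2\ge y_2$. On the face $\eta=0$ we have $\dot\eta=k_2y_2>0$. On the face $\eta=2y_2$ we have

$$\tfrac{d}{dt}(2y_2-\eta)=(2a+k_2-8k_1)y_2>0 .$$

The solution therefore never reaches either face, and $y_2(t)\ge e^t$ on its maximal interval. If that interval is infinite, $y$ is unbounded. If it is finite, $y$ is unbounded as well, since a bounded solution could be continued. ∎

### 3.3 General High-Gain Designs

A slower law removes the restriction on the relative degree. Consider the linear plant

$$\dot x=Ax+Bu+d,\qquad y=Cx,\qquad \|d\|<\infty, \tag{9}$$

and a design $u_i=F_i(k)y_i$. The entries of $F_i$ are rational functions of $k$ without poles in $[k_0,\infty)$. Let $F=\mathrm{diag}(F_1,\dots,F_N)$. Dynamic controllers are included by appending their states to $x$ and $y_i$, and their derivatives to $u_i$.

**Theorem 3.** Suppose that $A_k=A+BF(k)C$ is Hurwitz for all sufficiently large $k$. Then, under

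$$u_i=F_i(k_i)y_i,\qquad k_i=k_0+\ln\ln(3+S_i),$$

every solution of (9) is global and bounded, and the gains converge. If $\sigma=0$, then $x(t)\to0$.

**Proof.** For large $k$, let $P_k>0$ solve $A_k^TP_k+P_kA_k=-I$. By Cramer's rule, $P_k$ and $P_k^{-1}$ are rational in $k$, so they grow at most polynomially. Lemma 1 applies to $A_k$ with $M=(|P_k||P_k^{-1}|)^{1/2}$ and $a=1/(2|P_k|)$. Hence there is $q$ such that, for all large $k$ and every input,

$$\|y\|_T\le k^q\big(|x(0)|+\|d\|+\|u-F(k)y\|_T\big). \tag{10}$$

Increasing $q$, we may also assume that every $F_i$ and its derivative have norm at most $k^q$ on $[k_0,k]$.

For large $S$, put $\ell=\ln(3+S)$, $k=k_0+\ln\ell$ and $R=\ell$. Since $3+S/R\ge(3+S)/R$,

$$\ln\ln(3+S)-\ln\ln(3+S/R)\le-\ln\Big(1-\frac{\ln\ell}{\ell}\Big)\le\ell^{-1/2}.$$

In Lemma 2 we thus have $\omega(0)\le2k^q$ and $\omega(S/R)\le k^q\ell^{-1/2}$. If $\max_iS_i$ first reaches $S$ at time $T$, then (2) and (10) give

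$$\sqrt S\le\sqrt{s^0}+k^q\big(|x(0)|+\|d\|\big)+3k^{2q}\sqrt{NS/\ell}.$$

The right side is $o(\sqrt S)$ as $S\to\infty$, so a sufficiently large $S$ is never reached.

Consequently the gains are bounded, the solution is global, and $u,y$ have finite norm. Fix $k$ with $A_k$ Hurwitz, and apply Lemma 1 to $\dot x=A_kx+B(u-F(k)y)+d$ to obtain the remaining claims. ∎

## 4 Decentralized Adaptive Stabilization of General Plants

We now allow arbitrary plants, in continuous or discrete time, for which large gains need not be stabilizing. Let $w_i=(u_i,y_i)$ collect the command and the measurement of station $i$.

The plant is described by the set $\mathcal P$ of all signals $w=(u,y)$, on intervals $[0,T]$, that it can produce from its actual initial state under the actual disturbances and noise. It may be nonlinear, time-varying or infinite-dimensional. In discrete time we assume that $y(t)$ does not depend on $u(t)$, so that changing the last input sample of a trajectory gives another trajectory.

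A *local controller* is a causal operator $\mathcal K_i:y_i\mapsto u_i$ that is time-invariant and initially at rest. This means that it maps zero to zero, and that delaying its input, with zeros inserted, delays its output in the same way. It need not be linear. We use the gain-function stability of [14], with a bias that accounts for the initial state and the disturbances.

**Definition 1.** A controller $\mathcal K=(\mathcal K_1,\dots,\mathcal K_N)$ *stabilizes $\mathcal P$ with gain $\gamma$*, a nondecreasing function, if there is $b\ge0$ such that

$$\|w\|_T\le\gamma\big(b+\|(\mu,\nu)\|_T\big) \tag{11}$$

for every $w=(u,y)\in\mathcal P$ and all signals $\mu,\nu$ satisfying $u-\mu=\mathcal K(y-\nu)$ on $[0,T]$.

Let $\mathcal K^1,\mathcal K^2,\dots$ be candidate controllers, of which station $i$ stores only the components $\mathcal K_i^j$. Let $j(m)$ be one plus the exponent of $2$ in $m$. In the sequence $1,2,1,3,1,2,1,4,\dots$ so obtained, the value $j$ recurs with period $2^j$. Fix thresholds $1\le r_1<r_2<\cdots$ tending to infinity.

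**Switching rule.** Each station starts in stage $1$. On entering stage $m$, station $i$ starts $\mathcal K_i^{j(m)}$ from rest. It passes to stage $m+1$ when $\|w_i\|_t$ reaches $r_{m+1}$.

In discrete time, the station reads $y_i(t)$ and computes a tentative $u_i(t)$. If this value would give $\|w_i\|_t>r_{m+1}$, the station discards it, enters the next stage at the same time $t$, and repeats the test. The test terminates, because $\mathcal K_i^1$ recurs, its first output from rest is the same each time, and $r_m\to\infty$.

**Assumption 3.** Some candidate $\mathcal K^{j_*}$ stabilizes $\mathcal P$ with a gain $\gamma$ such that, for every $c>0$, $\gamma(cr_m)<r_{m+1}$ for all large $m$.

The stations need not know $j_*$, $\gamma$, $b$ or $N$. The choice $r_m=m!$ covers all linear gains, and $r_m=2^{m!}$ covers all polynomial gains. Any countable family $\gamma_1,\gamma_2,\dots$ is covered by $r_{m+1}=1+r_m+\max_{l\le m}\gamma_l(mr_m)$.

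**Theorem 4.** Suppose that Assumption 3 holds. Then the following statements hold along every closed-loop solution, on its whole interval of existence.

i) Each station switches finitely many times, and $\|w\|<\infty$.

ii) If $\gamma(r)=gr$ and $r_m=m!$, then

$$\|w\|\le c\,(1+b)\,[\ln(2+b)]^{2^{j_*}+1},$$

where $c$ depends only on $g$, $N$ and $j_*$.

In particular, the solution is global whenever a finite escape time of the plant or a candidate forces $\|w\|=\infty$.

**Proof.** By Assumption 3 there is an index $m$ with

$$j(m)=j_*,\qquad \gamma\big(b+\sqrt N\,r_m\big)<r_{m+1}. \tag{12}$$

We show that no station leaves stage $m$. Suppose otherwise, and let $T$ be the first time at which one does.

Consider continuous time first. Let $t_i$ be the time at which station $i$ enters stage $m$, or $t_i=T$ if it has not done so by time $T$. Define

$$(\mu_i,\nu_i)(t)=\begin{cases}w_i(t),&t<t_i,\\0,&t\ge t_i.\end{cases}$$

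Before $t_i$, both $u_i-\mu_i$ and $y_i-\nu_i$ vanish. Between $t_i$ and $T$, they are the output and input of $\mathcal K_i^{j_*}$ started from rest at $t_i$. By time invariance,

$$u-\mu=\mathcal K^{j_*}(y-\nu)\quad\text{almost everywhere on }[0,T].$$

Before $t_i$ the station is in a stage below $m$, so $\|(\mu_i,\nu_i)\|_T\le r_m$. For a station $l$ that leaves stage $m$ at time $T$, (11) now gives

$$r_{m+1}\le\|w_l\|_T\le\gamma\big(b+\sqrt N\,r_m\big), \tag{13}$$

which contradicts (12).

In discrete time, consider each station that is in stage $m$ at some point during step $T$, and replace its $u_i(T)$ with the tentative value computed in stage $m$. The modified signal still belongs to $\mathcal P$. For stations that have not entered stage $m$ by the end of step $T$, put $t_i=T+1$. Every sample before $t_i$ was accepted in a stage below $m$, so again $\|(\mu_i,\nu_i)\|_T\le r_m$. The argument above gives (13) for the modified signal, and the same contradiction follows.

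Thus $\|w_i\|\le r_{m+1}$ for all $i$, which proves i).

For ii), fix an integer $m_1\ge\max\{1,g(1+\sqrt N)\}$, and let $m_0$ be the least integer with $m_0\ge m_1$ and $m_0!\ge1+b$. The inequality in (12) holds for every $m\ge m_0$, so (12) holds for some $m<m_0+2^{j_*}$. Therefore

$$\|w_i\|\le(m_0+2^{j_*})!\le(m_0-1)!\,(m_0+2^{j_*})^{2^{j_*}+1}.$$

Minimality of $m_0$ gives $(m_0-1)!\le m_1!\,(1+b)$ and $m_0\le m_1+2+\log_2(1+b)$. This proves ii). ∎

**Remark 2.** Theorem 4 makes no assumption on the strength, sign or pattern of the interconnections, and no station has to detect an instability on its own. The stations need not even reach the same stage. Whatever a station does before entering stage $m$ acts on the stabilizing loop as a disturbance of size at most $r_m$.

For linear plants, the conclusion extends to the states.

**Corollary 1.** Consider $\delta x=A(t)x+B(t)u+d$, $y=C(t)x+n$, with bounded measurable coefficients and $\|d\|,\|n\|<\infty$. Let the candidates be finite-dimensional linear time-invariant (LTI) systems with observable realizations, and let $r_m=m!$. Suppose that one candidate makes the closed loop uniformly exponentially stable. Then switching stops and all plant and controller states are bounded. If $\sigma=0$, these states tend to zero.

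**Proof.** When $u-\mu=\mathcal K^{j_*}(y-\nu)$, the stable closed loop is driven by a bounded linear function of $(\mu,\nu,d,n)$. By Lemma 1, (11) holds with a linear gain and $b=|x(0)|+\|d\|+\|n\|$. Theorem 4 therefore applies, and a linear system with finitely many switches has no finite escape time.

Now take $(\mu,\nu)=(u,y)$. This exhibits $x$, with the state of $\mathcal K^{j_*}$ equal to zero, as a trajectory of the stable loop driven by signals of finite norm. Lemma 1 gives the claims for $x$. By observability and output injection, the state of each final local controller obeys a stable linear system driven by $w_i$. Lemma 1 applies to it as well. ∎

**Remark 3.** By [16], an LTI plant admits a decentralized LTI stabilizer if and only if its fixed modes are stable. These are the eigenvalues of $A+BKC$ common to all block-diagonal $K$. Enumerate all finite tuples of observable LTI systems with rational entries. Let station $i$ use the $i$-th member of each tuple, or zero if that member is absent or has the wrong dimensions. Such realizations are dense and stability is an open property, so Corollary 1 covers every plant with stable fixed modes.

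The labels $i$ cannot be dispensed with here. For $\dot x=x+u_1-u_2$, $y_1=y_2=x$, identical deterministic rules give $u_1=u_2$.

## 5 Fully Distributed Consensus

Consider $N$ identical agents with relative measurements,

$$\delta x_i=Ax_i+Bu_i+d_i,\qquad y_i=\sum_{j=1}^Na_{ij}C(x_i-x_j), \tag{14}$$

where $\|d_i\|<\infty$ and the weights $a_{ij}$ may have either sign. Let $\mathcal L$ be the Laplacian, with $\mathcal L_{ij}=-a_{ij}$ for $i\ne j$ and zero row sums.

Put $\Pi=[\,I_{N-1}\ \ {-\mathbf 1}\,]$, and let $\mathcal L'$ consist of the first $N-1$ columns of $\mathcal L$, so that $\mathcal L=\mathcal L'\Pi$. The consensus error $\xi=(\Pi\otimes I)x$ stacks the differences $x_i-x_N$ and satisfies

$$\delta\xi=(I\otimes A)\xi+(\Pi\otimes B)u+(\Pi\otimes I)d,\qquad y=(\mathcal L'\otimes C)\xi. \tag{15}$$

This is a linear plant with $N$ stations.

### 5.1 Protocol with Monotone Gains

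Let time be continuous, $C=I$, and $(A,B)$ stabilizable. As in [17], choose $P>0$ with $AP+PA^T-2BB^T<0$, and set $K=-B^TP^{-1}$.

**Theorem 5.** Suppose that $\mathcal L$ is constant, that zero is a simple eigenvalue, and that the other eigenvalues have positive real parts. Under the protocol

$$u_i=k_iKy_i,\qquad k_i=\ln\ln\big(3+\|y_i\|_t^2\big),$$

the gains converge and $\xi$ is bounded. If $\sigma=0$, then $\xi(t)\to0$.

**Proof.** With a common gain $k$, the closed-loop matrix of (15) is $I\otimes A+k\,\Pi\mathcal L'\otimes BK$. The eigenvalues $\lambda$ of $\Pi\mathcal L'$ are the nonzero eigenvalues of $\mathcal L$. If $k\,\mathrm{Re}\,\lambda\ge1$, then

$$(A+k\lambda BK)P+P(A+k\lambda BK)^*=AP+PA^T-2k(\mathrm{Re}\,\lambda)BB^T<0 .$$

The closed-loop matrix is thus Hurwitz for all large $k$, and Theorem 3 applies. ∎

### 5.2 Model-Free Switching Protocol

Now let time be continuous or discrete, and let the weights be bounded measurable functions of time. Give every agent the same list, consisting of all observable LTI systems with rational entries and the appropriate input and output dimensions. Take $r_m=m!$.

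**Theorem 6.** Suppose that some finite-dimensional LTI protocol, common to all agents, makes the disturbance-free dynamics of $\xi$ and the protocol states uniformly exponentially stable. Then, under the switching rule, each agent switches finitely many times and $\xi$ is bounded. If $\sigma=0$, then $\xi(t)\to0$.

**Proof.** The coefficients of (15) are bounded, so uniform exponential stability persists under a small change in the protocol matrices. By density, the list contains a stabilizing protocol. Apply Corollary 1 to (15). ∎

**Remark 4.** The protocol of Theorem 6 is deterministic and the same for all agents. It uses no labels and no knowledge of $(A,B,C)$, $N$ or the graph.

For example, take controllable single-input discrete-time agents with $C=I$ and all eigenvalues of $A$ on or outside the unit circle. On a connected undirected graph, [11] shows that a common static gain achieves consensus if and only if

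$$|\det A|<\frac{\lambda_N+\lambda_2}{\lambda_N-\lambda_2},$$

where $\lambda_2$ and $\lambda_N$ are the extreme nonzero Laplacian eigenvalues. Theorem 6 achieves consensus under the same condition without using these eigenvalues.

## 6 Examples

**Example 1.** Take (7) with $a=17$, $\varepsilon=1/12$ and $y(0)=(-1/12,\,1)$. Apply the classical law in each loop:

$$u_i=-k_iy_i,\qquad \dot k_i=y_i^2,\qquad k_i(0)=1.$$

This is (4) with $\sigma=0$, $s_i^0=0$ and $\varphi(s)=1+s$. The proof of Theorem 2 applies with $Q=18$ and $\bar s=1$.

By (8), $\dot y_2\ge k_2y_2/4$, so $\frac{d}{dt}y_2^2\ge\frac14\frac{d}{dt}k_2^2$. Integration gives $\dot k_2=y_2^2\ge k_2^2/4$, and the solution escapes no later than $t=4$. By Theorem 1, the law $k_i=\ln\big(3+\int_0^ty_i^2\,d\tau\big)$ instead drives $y$ to zero from every initial state.

**Example 2.** Four agents $x_i(t+1)=1.5x_i(t)+u_i(t)$ form an undirected ring with an unknown edge weight $\theta>0$. The nonzero Laplacian eigenvalues are $2\theta$ and $4\theta$. Hence $u_i=-ky_i$ achieves consensus exactly when $1/4<k\theta<5/8$.

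No law with positive nondecreasing gains and fixed initial values works for all $\theta$. Indeed, suppose that $\theta k_i(0)\ge3/2$ for all $i$, and that $y(0)=(1,-1,1,-1)$. Since $y(t+1)=(1.5I-\mathcal L\,\mathrm{diag}(k_i))y(t)$, the signs keep alternating around the ring, and each $|y_i|$ grows by a factor of at least $1.5$ per step.

On the other hand, the admissible interval contains an integer power of two for every $\theta$. By Corollary 1, the switching rule with $\sigma=0$ and the candidates $k=1,2,\frac12,4,\frac14,\dots$ achieves consensus for every $\theta>0$.

## 7 Conclusion

A shared tuning parameter can be replaced with local ones, without structural conditions on the couplings, provided that it varies slowly enough with the local signal energy. For the Byrnes–Willems class, the required slowness has been characterized exactly. For general plants, local switching succeeds whenever the candidate list contains a stabilizing controller whose gain lies in the prescribed class.

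As with centralized universal controllers, the transients can be very large, and the limiting parameters need not stabilize the plant from other initial states. Under persistent disturbances we have proved boundedness, but not an arbitrarily small residual error. Improving the transient and residual bounds is a subject for further work.
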